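\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ol}{\overline}

\begin{document}

\title[Generalized Baumslag--Solitar groups]{Short proofs of two theorems
on generalized Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forester proved that every cocompact generalized Baumslag--Solitar tree can
be deformed to a fully reduced one, and that the isomorphism problem is
solvable for generalized Baumslag--Solitar groups without non-trivial
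integral moduli. We give short, self-contained proofs of both theorems. The
first comes from an extremal choice of one loop. The second comes from
Nielsen reduction in a tree with rationally independent edge lengths, and
needs neither folds nor the existence of deformations.
\end{abstract}

\maketitle

\section*{Introduction}

A generalized Baumslag--Solitar group (GBS group) is a group acting on a tree
with all vertex and edge stabilizers infinite cyclic. A cocompact action of
this kind is recorded by a finite graph with a non-zero integer at each end
of each edge. One group may have infinitely many essentially different
descriptions of this form, and the isomorphism problem asks for an algorithm
that recognizes when two of them give the same group. As far as we know it is
still open in general; see \cite{cf:iso,ack,ac} for progress.

Forester's paper \cite{for:split} has two main results. One says that every
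cocompact GBS tree can be deformed to a \emph{fully reduced} tree. The other
solves the isomorphism problem when one of the two groups has no non-trivial
integral moduli. We reprove them here in full, as Theorem \ref{fullred} and
Corollary \ref{isom}. The two proofs are independent of each other, and use
nothing beyond elementary Bass--Serre theory.

The original proof of full reducibility rewrites an edge path in several
stages, keeping a system of divisibility conditions valid at each stage. We
use the same moves as Forester, but apply them to an ascending loop whose
label has as many prime factors as possible. After this choice no path has to
be rewritten. The loop plays a role close to that of the controlling edges
of Ascari, Casals-Ruiz and Kazachkov \cite{ack}, who also show how to reach a
variant of the fully reduced form algorithmically.

The larger saving is in the isomorphism problem. The difficult step there is
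to show that any two reduced trees for the group are related by slide moves.
In \cite{for:split} this is done in two stages. A deformation between the
trees is constructed, using full reducibility, the folding theorem of
Bestvina and Feighn \cite{bf}, and a factorization of folds from
\cite{for:def}. The deformation is then turned into slides by a case analysis
of consecutive moves. Guirardel and Levitt \cite[Theorem 7.2]{gl} and Clay
and Forester \cite[Corollary 3.5]{cf:wh} later gave other proofs, valid in
any non-ascending deformation space (a generality we do not attempt). These
also start from a deformation, and so rest on the deformation theorem of
\cite{for:def}.

We do without both stages. The two trees turn out to have the same vertex
set, so the edges of one can be measured in the other, and we show that some
slide shortens them unless the trees coincide (Theorem \ref{nielsen}). This
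is Nielsen's cancellation method for free groups \cite[Section I.2]{ls}, with
two additions. Edge lengths that are independent over $\Q$ rule out
cancellation of exactly one half, so the usual lexicographic ordering is not
needed. Working at an edge with maximal stabilizer guarantees that the
required slide is allowed. We recover along the way the slide theorem and the
finiteness theorem of \cite{for:split} (Theorems \ref{slides} and
\ref{finite}).

\section{Preliminaries}\label{sec:prelim}

A \emph{$G$-tree} is a simplicial tree on which the group $G$ acts without
inversions; it is \emph{cocompact} if it has finitely many orbits of edges.
We write $uv$ for the unoriented edge joining $u$ and $v$. For any two
vertices, $G_u \cap G_v$ fixes the path between them. An element or subgroup
is \emph{elliptic} if it fixes a vertex. Any other element is
\emph{hyperbolic}, and translates along a line, its \emph{axis}, which is
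also the axis of its non-zero powers. See \cite{serre} for these facts and
for the correspondence with graphs of groups.

\begin{definition}
An edge $uv$ is \emph{collapsible} if $G_{uv} = G_u$ and $u$, $v$ lie in
different orbits. Contracting all of its translates is a \emph{collapse},
the inverse operation is an \emph{expansion}, and a finite sequence of these
is a \emph{deformation}. A $G$-tree is \emph{reduced} if it has no
collapsible edge. It is \emph{fully reduced} if $G_u \subseteq G_v$ holds
only when $u$ and $v$ lie in the same orbit.
\end{definition}

A reduced tree has no proper invariant subtree. Indeed, if $u$ were a vertex
at distance one from such a subtree, the edge joining $u$ to it would be
collapsible.

\begin{definition}
Let $uv$ and $vw$ be edges in different orbits, with $G_{uv} \subseteq
G_{vw}$. To \emph{slide} $uv$ over $vw$ is to replace the edge joining $gu$
to $gv$ by one joining $gu$ to $gw$, for every $g \in G$.
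\end{definition}

This standard move (cf. \cite[2.3]{dd}) is a deformation. Working
equivariantly, subdivide $vw$ at a new vertex $v'$ and reattach $uv$ to $v'$,
which is an expansion; then collapse $v'w$. The result is a $G$-tree with the
same vertex set, and $G_{uw} = G_{uv}$.

\section{Generalized Baumslag--Solitar groups}\label{sec:gbs}

A \emph{GBS tree} is a $G$-tree with infinite cyclic vertex and edge
stabilizers. Its quotient graph of groups is described by a \emph{labeled
graph} $(A,i)$. Here each oriented edge $e$ of $A$ has an initial vertex
$\partial_0 e$, a terminal vertex $\partial_1 e$, a reverse $\ol{e}$, and a
non-zero integer label $i(e)$; the edge group includes into the group at
$\partial_0 e$ by multiplication by $i(e)$. Changing a generator negates the
two labels of an edge, or all the labels at a vertex. We identify labeled
graphs that differ by such sign changes and a graph isomorphism.

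Three moves will be used. The first two are those of Section
\ref{sec:prelim}, written in terms of generators.
\begin{itemize}
\item \emph{Collapse.} If $e$ is not a loop and $i(e) = 1$, contract $e$ and
multiply the other labels at $\partial_0 e$ by $i(\ol{e})$. So a tree is
reduced exactly when the labels $\pm 1$ occur only on loops.
\item \emph{Slide.} If $\partial_0 e = \partial_0 f$, $e \notin \{f,
\ol{f}\}$ and $i(e) = l \, i(f)$, move the initial end of $e$ to $\partial_1
f$ and give it the label $l \, i(\ol{f})$. Since inclusion between subgroups
of $\Z$ is governed by divisibility, these are exactly the slides of the
tree.
\item \emph{Induction.} If $e$ is a loop at $v$ with $i(e) = 1$ and
$i(\ol{e}) = lm$, multiply by $l$ all labels at $v$ except these two.
\end{itemize}
An induction is also a deformation. Expand an edge with label $m$ at $v$ and
label $1$ at a new vertex $v'$, moving the initial end of $\ol{e}$ to $v'$
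with label $l$; then collapse $e$. The new vertex group is the one at $v'$,
so each of the old and new vertex groups is conjugate into the other. Neither
slides nor inductions introduce a new prime factor into the labels.

\begin{definition}
In a GBS tree the stabilizers of adjacent vertices are commensurable, and
hence so are any two non-trivial elliptic subgroups. The \emph{modular
homomorphism} $q \colon G \to \Q^{\times}_{>0}$ of \cite{bk} is
\[ q(g) \ = \ [H : H \cap H^g] \, / \, [H^g : H \cap H^g], \]
where $H$ is any subgroup in this commensurability class. It is unaffected by
the moves above. The tree, or its labeled graph, has \emph{no non-trivial
integral moduli} if $q(G) \cap \Z = \{1\}$.
\end{definition}

If $H$ is non-trivial and elliptic and $H^g \subseteq H$, then $q(g) =
[H:H^g]$. So the absence of non-trivial integral moduli implies:
\begin{equation}\label{star}
\text{no elliptic subgroup properly contains a conjugate of itself.}
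\end{equation}

The next lemma is a form of the well-known fact that elliptic subgroups are
canonical \cite[Lemma 2.5]{for:jsj}.

\begin{lemma}\label{elliptic}
Let $X$ and $Y$ be reduced GBS trees with group $G$. Then they have the same
elliptic subgroups, or both are lines.
\end{lemma}

\begin{proof}
Elliptic subgroups are cyclic, so if the first alternative fails we may
suppose that some $g$ is elliptic in $X$ and hyperbolic in $Y$. Every
conjugate of $g$ has a non-trivial power in common with $g$, and so has the
same axis in $Y$. This axis is therefore invariant, and equals $Y$. Now let
$h \neq 1$ be elliptic in $Y$. Then $\langle h \rangle \cap \langle g \rangle
= 1$, so $h$ is hyperbolic in $X$. The same argument applied to $h$ shows
that $X$ is a line.
\end{proof}

\begin{remark}\label{lines}
A vertex lying over $v$ has valence $\sum_{\partial_0 e = v} \abs{i(e)}$.
Hence just three reduced labeled graphs have a line as their tree: a loop
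labeled $(1,1)$, a loop labeled $(1,-1)$, and a segment labeled $(2,2)$. The
first gives $\Z^2$ and the other two give the Klein bottle group.
\end{remark}

\section{Full reducibility}\label{sec:full}

\begin{theorem}[{\cite[Theorem 3.3]{for:split}}]\label{fullred}
Any cocompact GBS tree can be deformed to a fully reduced GBS tree.
\end{theorem}

\begin{proof}
Deform the tree to a GBS tree with as few vertex orbits as possible, and
suppose that this tree is not fully reduced. Then its labeled graph has
vertices $v \neq w$ such that the group at $v$ is conjugate into the group at
$w$. Slides and inductions preserve this property and the number of vertices.
In particular, every graph obtained from ours by these moves is reduced. The
stabilizer of a lift of $v$ fixes another vertex, hence an incident edge, so
some label at $v$ is $\pm 1$. This label belongs to a loop.

Among all graphs obtainable by slides and inductions, and all loops $e$ at
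$v$ with $i(e) = \pm 1$, choose a pair for which $n = i(\ol{e})$ has the
largest number of distinct prime factors. This is possible because no new
primes ever appear. We may take $i(e) = 1$. Call an integer \emph{smooth} if
it divides a power of $n$.

\smallskip
\emph{Claim. If $\partial_0 f = v$ and $i(f)$ is smooth, then $f$ is a loop
and $m = i(\ol{f})$ is smooth.}
\smallskip

This is clear if $f$ is $e$ or $\ol{e}$. Otherwise write $l \, i(f) = n^r$.
Since $l$ is a product of divisors of $n$, we can multiply all labels at $v$,
except the two on $e$, by $l$ using inductions along $e$. Now $f$ has label
$n^r$, and sliding it $r$ times over $\ol{e}$ changes this label to $1$. The
resulting graph is reduced, so $f$ is a loop, with labels $1$ and $lm$.
Sliding $\ol{e}$ over $f$ then gives $e$ the labels $1$ and $nlm$. By the
choice of $n$, every prime factor of $m$ divides $n$. This proves the claim.

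In the tree of the chosen graph, take lifts $x$, $y$ of $v$, $w$ with $G_x
\subseteq G_y$. The path $x = x_0, \ldots, x_k = y$ is fixed by $G_x$. We
show by induction on $j$ that $x_j$ lies over $v$ and that $[G_{x_j} : G_x]$
is smooth. This is trivial for $j = 0$. Let $f$ be the image of the edge from
$x_j$ to $x_{j+1}$, and let $c$ be the index of $G_x$ in the stabilizer of
that edge. Then
\[ [G_{x_j} : G_x] = c \abs{i(f)} \qquad \text{and} \qquad
   [G_{x_{j+1}} : G_x] = c \abs{i(\ol{f})}, \]
so the claim supplies the inductive step. Thus $y$ lies over $v$, a
contradiction.
\end{proof}

\section{Slide moves}\label{sec:slides}

In this section $G$ is an arbitrary group.

\begin{theorem}\label{nielsen}
Let $X$ and $Y$ be cocompact $G$-trees whose vertex sets are the same $G$-set
$V$. Suppose that there is no infinite strictly increasing sequence of edge
stabilizers of $Y$. Then finitely many slides transform $X$ into $Y$.
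\end{theorem}

Assign positive lengths to the edge orbits of $Y$, linearly independent over
$\Q$. Let $d$ be the resulting invariant metric on $Y$, and write $[u,v]$ for
the geodesic in $Y$ from $u$ to $v$. Like every tree metric, $d$ satisfies
the four-point inequality
\begin{equation}\label{fourpoint}
d(u,w) + d(a,v) \ \leq \ \max\{\, d(u,v) + d(a,w), \ d(v,w) + d(a,u) \,\}.
\end{equation}

\begin{lemma}\label{parity}
Let $u$ and $v$ be adjacent in some $G$-tree with vertex set $V$. Then
\begin{enumerate}
\item[\textup{(i)}] no elliptic element takes $u$ to $v$, and
\item[\textup{(ii)}] $d(a,u) \neq d(a,v)$ for every $a \in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Color $V$ with two colors so that vertices adjacent in that tree have
different colors. Each element of $G$ either preserves or exchanges the
colors, and one that fixes a vertex preserves them. This gives (i). It also
shows that whether the ends of an edge of $Y$ have different colors depends
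only on the orbit of the edge. If $d(a,u) = d(a,v)$ then, by linear
independence, $[a,u]$ and $[a,v]$ contain equally many edges from each orbit.
So the color changes equally often along both, and $u$ and $v$ have the same
color, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nielsen}]
Let $L(X)$ be the sum of $d(u,v)$ over one edge $uv$ from each edge orbit of
$X$. It is a non-negative integer combination of finitely many fixed positive
lengths, so it cannot decrease infinitely often. It therefore suffices to
find a slide that decreases $L(X)$ whenever $X \neq Y$. Note that sliding
$uv$ over $vw$ changes $L(X)$ by $d(u,w) - d(u,v)$.

Since $X$ and $Y$ are different trees on the same vertex set, some edge of
$Y$ is not an edge of $X$. Among such edges choose $ab$ with maximal
stabilizer $H$. The path $P$ in $X$ from $a$ to $b$ is fixed by $H$ and has
an interior vertex. Exchanging $a$ and $b$ if necessary, we may assume that
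this vertex lies on the $b$ side of the edge $ab$ in $Y$, so that it is
further from $a$ than $b$ is. Hence a vertex $v$ of $P$ that maximizes
$d(a,v)$ is an interior vertex. Let $u$ and $w$ be its neighbors in $P$. By
Lemma \ref{parity}(ii),
\[ d(a,u) < d(a,v) \qquad \text{and} \qquad d(a,w) < d(a,v). \]
These inequalities have two consequences. First, by \eqref{fourpoint} we may
name $u$ and $w$ so that
\begin{equation}\label{shorter}
d(u,w) < d(u,v).
\end{equation}
Second, both $[v,u]$ and $[v,w]$ begin with the first edge $vt$ of $[v,a]$.
Therefore
\begin{equation}\label{sandwich}
H \subseteq G_{uv} \subseteq G_{vt} \qquad \text{and} \qquad
H \subseteq G_{vw} \subseteq G_{vt}.
\end{equation}

\smallskip
\emph{Case 1: $vt$ is an edge of $X$.} Choose $z \in \{u,w\}$ different from
$t$. Then $t$ is interior to $[v,z]$, so $zv$ is not an edge of $Y$ and is
not in the orbit of $vt$. By \eqref{sandwich} we can slide $zv$ over $vt$,
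and this decreases $L(X)$ by $d(v,t)$.

\smallskip
\emph{Case 2: $vt$ is not an edge of $X$.} By the maximality of $H$, all the
groups in \eqref{sandwich} equal $H$. So if $uv$ and $vw$ lie in different
orbits we can slide $uv$ over $vw$, which decreases $L(X)$ by
\eqref{shorter}.

Suppose instead that some $g$ takes $uv$ to $vw$. Then $[v,u]$ and $[v,w]$
have the same length, and by \eqref{shorter} they overlap in more than half
of it. Thus they have the same midpoint, and $g$ fixes it. As there are no
inversions, $g$ is elliptic, so $gv \neq w$ by Lemma \ref{parity}(i). Hence
$gv = v$ and $gu = w$. It follows that $g$ fixes the common first edge $vt$
of the two geodesics. But then $g \in G_{vt} = H$, and $H$ fixes $u$, a
contradiction.
\end{proof}

\section{The isomorphism problem}\label{sec:isom}

To apply Theorem \ref{nielsen} we recover the vertex set of a reduced tree
from its elliptic subgroups.

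\begin{lemma}\label{vertices}
If a reduced $G$-tree satisfies \eqref{star}, then its vertex set is
isomorphic as a $G$-set to $\bigsqcup_K G/K$, where $K$ runs over
representatives of the conjugacy classes of maximal elliptic subgroups.
\end{lemma}

\begin{proof}
Suppose $G_x \subseteq G_y$ with $x \neq y$, and let $xx'$ be the first edge
of the path from $x$ to $y$. It is fixed by $G_x$ and is not collapsible, so
$x'$ lies in the orbit of $x$. Then $G_{x'} = G_x$ by \eqref{star}.
Continuing along the path, we find that $y$ lies in the orbit of $x$ and $G_y
= G_x$. Thus the vertex stabilizers are exactly the maximal elliptic
subgroups, and different orbits give different conjugacy classes.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.4]{for:split}}]\label{slides}
Let $X$ and $Y$ be reduced cocompact GBS trees with group $G$, not both
lines. If $X$ has no non-trivial integral moduli, then slides transform $X$
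into a $G$-tree isomorphic to $Y$.
\end{theorem}

\begin{proof}
By Lemma \ref{elliptic} the trees have the same elliptic subgroups, so both
satisfy \eqref{star}. By Lemma \ref{vertices} we may identify their vertex
sets. An infinite strictly increasing sequence of edge stabilizers of $Y$
would have two conjugate terms, by cocompactness, contrary to \eqref{star}.
So Theorem \ref{nielsen} applies.
\end{proof}

It remains to see that slides produce only finitely many graphs. We use a
divisibility argument like the one in \cite[Section 3]{cf:iso}. It rests on
Dickson's lemma: an infinite subset of $\N^s$ contains two distinct elements
that are comparable coordinatewise. (List distinct elements in a sequence,
and pass to a non-decreasing subsequence in each coordinate in turn.)

\begin{lemma}\label{dickson}
If a finite labeled graph has no non-trivial integral moduli, then only
finitely many labeled graphs can be obtained from it by slides.
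\end{lemma}

\begin{proof}
Slides preserve the numbers of vertices and edges, so it is enough to show
that only finitely many labels occur. They also preserve the vertex and edge
stabilizers. Hence every label that occurs is $\pm [G_x : K]$, where $x$ is
one of finitely many representatives of the vertex orbits and $K \subseteq
G_x$ lies in one of finitely many conjugacy classes. Fix $x$ and the class.
If $[G_x : K]$ divides $[G_x : K']$ then $K' \subseteq K$, because $G_x$ is
cyclic, and so $K' = K$ by \eqref{star}. Thus none of the indices arising as
labels from this $x$ and this class divides another. They involve only the
finitely many primes present in the original graph, so by Dickson's lemma
there are finitely many of them.
\end{proof}

\begin{theorem}[{\cite[Theorem 8.2]{for:split}}]\label{finite}
Let $G$ be the group of a finite labeled graph with no non-trivial integral
moduli. Then only finitely many reduced labeled graphs have group $G$.
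\end{theorem}

\begin{proof}
We may collapse the given graph until it is reduced. Every reduced $G$-tree
is cocompact, since the translates of the paths from a vertex to its images
under a finite generating set form an invariant subtree. By Theorem
\ref{slides}, each reduced labeled graph for $G$ is either obtained from the
given one by slides or is one of the three in Remark \ref{lines}. Now apply
Lemma \ref{dickson}.
\end{proof}

\begin{corollary}[{\cite[Corollary 8.3]{for:split}}]\label{isom}
Given finite labeled graphs $(A,i)$ and $(B,j)$, the first having no
non-trivial integral moduli, one can decide algorithmically whether their
groups are isomorphic.
\end{corollary}

\begin{proof}
Collapse edges until both graphs are reduced. If both appear in Remark
\ref{lines}, that remark gives the answer. Otherwise the groups are
isomorphic exactly when slides transform $(A,i)$ into $(B,j)$. Indeed, slides
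preserve the group, while an isomorphism makes both trees into $G$-trees for
a single $G$, to which Theorem \ref{slides} applies.

Start a list with $(A,i)$, and keep adding the results of single slides on
its members until nothing new appears. Each step is effective, since a finite
labeled graph has finitely many slides and sign changes. The process stops by
Lemma \ref{dickson}. Finally, check whether $(B,j)$ is on the list.
\end{proof}

\end{document}
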